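# Polarized relations and weak compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $0^\sharp$ does not exist then $\binom{\kappa^+}{\kappa}\nrightarrow\binom{\kappa^\omega}{\kappa}^{1,1}_\omega$ for every weakly compact cardinal $\kappa$. This answers a question of Hajnal and Larson. Under the same assumption we determine all the relations of this form with targets below $\kappa^+$ and fewer than $\kappa$ colors.

*Nous démontrons que si $0^\sharp$ n'existe pas, alors $\binom{\kappa^+}{\kappa}\nrightarrow\binom{\kappa^\omega}{\kappa}^{1,1}_\omega$ pour tout cardinal faiblement compact $\kappa$. Ceci répond à une question de Hajnal et Larson.*

## 1. Introduction

The polarized relation $\binom{\lambda}{\kappa}\rightarrow\left(\binom{\tau_i}{\kappa}\right)^{1,1}_{i<\theta}$ says that every $c:\lambda\times\kappa\to\theta$ takes some constant value $i$ on a product $A\times B$, where $A\subseteq\lambda$ has order type $\tau_i$ and $B\in[\kappa]^\kappa$. If every $\tau_i$ equals $\tau$, we write $\binom{\lambda}{\kappa}\rightarrow\binom{\tau}{\kappa}^{1,1}_\theta$. Throughout, $\kappa^n$ and $\kappa^\omega$ are ordinal powers.

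Hajnal [7] proved that a measurable cardinal $\kappa$ satisfies $\binom{\kappa^+}{\kappa}\rightarrow\binom{\tau}{\kappa}^{1,1}_\theta$ for all $\tau<\kappa^+$ and $\theta<\kappa$. Chudnovsky [2] claimed the same for weakly compact cardinals; see the account in [6]. Baumgartner and Hajnal [1] proved the case $\tau=\kappa$ at a weakly compact cardinal. The strongest known result is due to Jones [12].

**Theorem 1.1** (Jones). *Let $\kappa$ be weakly compact, $\theta<\kappa$, and $\tau_i<\kappa^+$ for $i<\theta$. Suppose that, for some $n<\omega$, all but finitely many $\tau_i$ are at most $\kappa^n$. Then $\binom{\kappa^+}{\kappa}\rightarrow\left(\binom{\tau_i}{\kappa}\right)^{1,1}_{i<\theta}$.*

The general case is recorded as open in [15]. Its first balanced instance not covered by Theorem 1.1 is the subject of [8, Question 8.3], and is raised again in [6].

**Problem 1.2.** Weak compactness and infinitely many colors.
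Does $\binom{\kappa^+}{\kappa}\rightarrow\binom{\kappa^\omega}{\kappa}^{1,1}_\omega$ hold at every weakly compact cardinal $\kappa$?

We give a negative answer. Unless $0^\sharp$ exists, every weakly compact $\kappa$ satisfies

$$\binom{\kappa^+}{\kappa}\nrightarrow\left(\binom{\kappa^{n+1}}{\kappa}\right)^{1,1}_{n<\omega},\tag{$\dagger$}$$

and the sufficient condition of Theorem 1.1 is also necessary. In particular this happens in $L$, so Chudnovsky's claim is not provable in ZFC, provided that weakly compact cardinals are consistent.

Garti and Shelah [5] treat a coloring as a family of subsets of $\kappa$. A set $B$ which is split by no member of the family gives each row a limit color, and the pigeonhole principle then produces a monochromatic product. At a weakly compact cardinal such a $B$ exists for the first $\delta$ rows, for every $\delta<\kappa^+$. However, by the Milner–Rado paradox [13], every $\delta<\kappa^+$ is a union of sets $A_n$ of order type less than $\kappa^{n+1}$. We build a family for which the limit colors along every $B$ have this form.

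The construction resembles the argument of [5] for singular cardinals. There, the trace of a row on a smaller cardinal $\gamma$ is coded by an ordinal below $\gamma^+$, and a pcf assumption bounds many codes at once. We also code the rows below $\gamma^+$. We show that in $L$ a sequence of fewer than $\omega^2$ bounds serves all the rows of a small model, and we color each row by walking down from its bound to its code.

The tools are Jensen's square [10], Todorcevic's walks [16], and Rowbottom's argument for obtaining homogeneous sets from a normal measure. The way that argument is used in Claim 3.5 is familiar from the filter games of length $\omega+1$ in [14].

Section 2 contains the combinatorial claims, and Section 3 proves the main theorem. Section 4 gives a second proof that the answer to Problem 1.2 is consistently negative. It uses forcing and needs only the statement of $\square_\kappa$.

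Weakly compact cardinals are uncountable here. We write ${\rm otp}$ for order type, and $\gamma^+$ for the least cardinal above the ordinal $\gamma$. For $B,S\subseteq\kappa$, the notation $B\subseteq^*S$ means that $B\setminus S$ is bounded in $\kappa$. It is convenient to index the rows by $[\kappa,\kappa^+)$, which has order type $\kappa^+$. In forcing, $p\le q$ means that $q$ is stronger than $p$.

## 2. Splitting families and walks

We first name the colorings that we are looking for.

**Definition 2.1.** Limit colors.
Let $\kappa$ be regular and uncountable, and let $c:[\kappa,\kappa^+)\times\kappa\to\omega$.

- $(\aleph)$ Put $S_{\alpha,n}=\{\xi<\kappa:c(\alpha,\xi)=n\}$. For $B\in[\kappa]^\kappa$, put $A_n(B)=\{\alpha:B\subseteq^*S_{\alpha,n}\}$.
- $(\beth)$ The coloring $c$ is *paradoxical* if ${\rm otp}(A_n(B))<\kappa^{n+1}$ for every $B\in[\kappa]^\kappa$ and $n<\omega$.

If $c$ is constantly $n$ on $A\times B$, then $A\subseteq A_n(B)$. Hence a paradoxical coloring witnesses $(\dagger)$. The following criterion lets us work with one column at a time.

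**Claim 2.2.** A local criterion.
*Let $\kappa$ and $c$ be as above. Suppose that every interval $[\kappa,\delta)$, for $\kappa<\delta<\kappa^+$, is the union of a $\subseteq$-increasing sequence $\langle D_\mu:\mu<\kappa\rangle$ with the following property. For stationarily many $\mu<\kappa$, all sufficiently large $\xi<\kappa$ satisfy*
$${\rm otp}\{\alpha\in D_\mu:c(\alpha,\xi)=n\}<\mu^{n+1}\quad\text{for every }n<\omega.$$
*Then $c$ is paradoxical.*

*Proof.* Suppose that $A\subseteq A_n(B)$ has order type $\kappa^{n+1}$. Choose $\delta<\kappa^+$ with $A\subseteq\delta$, and let $\langle D_\mu:\mu<\kappa\rangle$ be as in the assumption. Let $h$ be the order isomorphism from ${}^{n+1}\kappa$, ordered lexicographically, onto $A$.

For club many $\mu$ we have $h[{}^{n+1}\mu]\subseteq D_\mu$. Fix such a $\mu$ in the given stationary set. The set $A'=h[{}^{n+1}\mu]$ has order type $\mu^{n+1}$ and cardinality less than $\kappa$. Since $\kappa$ is regular and $A'\subseteq A_n(B)$, every sufficiently large $\xi\in B$ satisfies $c(\alpha,\xi)=n$ for all $\alpha\in A'$. This contradicts the choice of $\mu$. $\square_{2.2}$

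Our columns will be made of walks.

**Definition 2.3.** Walks and thin sets.
Let $\gamma$ be an infinite limit ordinal.

- $(\aleph)$ A *square sequence over $\gamma$* is a sequence $\bar C=\langle C_\nu:\gamma<\nu<\gamma^+\rangle$ as follows. We have $C_{\nu+1}=\{\nu\}$. For limit $\nu$, the set $C_\nu\subseteq(\gamma,\nu)$ is a club of $\nu$ of order type at most $\gamma$, and $C_\beta=C_\nu\cap\beta$ whenever $\beta<\nu$ is a limit point of $C_\nu$.
- $(\beth)$ For $\gamma\le\alpha\le\zeta<\gamma^+$, let $\rho(\alpha,\zeta)$ be the number of steps in the walk from $\zeta$ to $\alpha$. That is, $\rho(\zeta,\zeta)=0$, and $\rho(\alpha,\zeta)=\rho(\alpha,\min(C_\zeta\setminus\alpha))+1$ for $\alpha<\zeta$.
- $(\gimel)$ A set $X\subseteq[\gamma,\gamma^+)$ is *$\mu$-thin* if
$${\rm otp}\{\min(C_\beta\setminus\alpha):\alpha\in X\cap\beta\}\le\mu$$
whenever ${\rm cf}(\beta)=\omega$, $\sup(X\cap\beta)=\beta$ and $X\not\subseteq\beta$.

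For a cardinal $\kappa$, the existence of a square sequence over $\kappa$ is the principle $\square_\kappa$.

The important feature of the next claim is that the bound does not depend on $\zeta$, which may be unrelated to $X$.

**Claim 2.4.** Walks into a thin set.
*Let $\bar C$ be a square sequence over $\gamma$, let $\mu$ be an infinite limit ordinal, and let $X$ be $\mu$-thin. Then for all $\zeta\in[\gamma,\gamma^+)$ and $n<\omega$, the set*
$$W_n(\zeta)=\{\alpha\in X:\alpha\le\zeta\text{ and }\rho(\alpha,\zeta)=n\}$$
*has order type at most $\mu^n\cdot2$.*

*Proof.* Let $G_\zeta=\{\min(C_\zeta\setminus\alpha):\alpha\in X\cap\zeta\}$. We first show that ${\rm otp}(G_\zeta)\le\mu+\omega$.

Otherwise, let $\langle g_i:i\le\mu+\omega\rangle$ list the first elements of $G_\zeta$ in increasing order, and put $\beta=\sup_{i<\mu+\omega}g_i$. Then $\beta<\zeta$ is a limit point of $C_\zeta$ of cofinality $\omega$, so $C_\beta=C_\zeta\cap\beta$. An element of $X$ which gives rise to $g_{i+1}$ lies in $(g_i,g_{i+1}]$, so $\sup(X\cap\beta)=\beta$. An element which gives rise to $g_{\mu+\omega}$ is at least $\beta$, so $X\not\subseteq\beta$. But
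$$\{\min(C_\beta\setminus\alpha):\alpha\in X\cap\beta\}=G_\zeta\cap\beta$$
has order type $\mu+\omega$. This contradicts thinness.

Now $W_0(\zeta)$ has at most one element. The first step of the walk divides $W_{n+1}(\zeta)$ into consecutive pieces indexed by $G_\zeta$, and the piece indexed by $g$ is contained in $W_n(g)$. By induction on $n$,
$${\rm otp}(W_n(\zeta))\le(\mu+\omega)^n\le(\mu\cdot2)^n\le\mu^n\cdot2.$$
The last inequality uses $2\cdot\mu=\mu$. $\square_{2.4}$

Thin sets come from elementary submodels.

**Claim 2.5.** Traces of models.
*Let $\kappa$ be regular and let $\bar C$ be a square sequence over $\kappa$. Suppose that $P\prec(H(\kappa^+),\in,\bar C)$, that $P\cap\kappa=\mu<\kappa$, and that ${\rm cf}(\mu)>\omega$. Let $\delta\in P\cap(\kappa,\kappa^+)$ and $D=P\cap[\kappa,\delta)$. Then:*

- *(a) If $\beta<\delta$, ${\rm cf}(\beta)=\omega$ and $\sup(D\cap\beta)=\beta$, then $\beta\in D$.*
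- *(b) If $\alpha<\beta$ are in $D$, then $\min(C_\beta\setminus\alpha)\in C_\beta\cap P$ and ${\rm otp}(C_\beta\cap P)\le\mu$.*

*In particular, $D$ is $\mu$-thin.*

*Proof.* Choose a bijection $e:\kappa\to\delta$ in $P$, so that $P\cap\delta=e[\mu]$. An $\omega$-sequence from $D$ converging to $\beta$ lies in $e[\varepsilon]$ for some $\varepsilon<\mu$. The closure of $e[\varepsilon]$ belongs to $P$ and has size less than $\kappa$. Since $P\cap\kappa$ is an ordinal, this closure is a subset of $P$. This proves (a).

For (b), the first assertion holds by elementarity. The increasing enumeration of $C_\beta$ belongs to $P$ and has length at most $\kappa$, so the elements of $C_\beta\cap P$ have indices below $\mu$. $\square_{2.5}$

## 3. The constructible coloring

We work in $L$ until the main theorem. We use Jensen's global square sequence; see [10, §5] or [3, Chapter VI].

**Fact 3.1** (Jensen). *There is a sequence $\langle C_\nu:\nu\text{ is a singular limit ordinal}\rangle$ such that:*

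- *(a) $C_\nu$ is a club of $\nu$ and ${\rm otp}(C_\nu)<\nu$.*
- *(b) If $\beta<\nu$ is a limit point of $C_\nu$, then $\beta$ is singular and $C_\beta=C_\nu\cap\beta$.*
- *(c) There is a formula $\varphi$ with the following property. If $L_\eta\models{\rm ZF}^-$, $\omega_1<\nu<\eta$, and $\nu$ is singular in $L_\eta$, then $C_\nu$ is the unique $x\in L_\eta$ with $L_\eta\models\varphi(x,\nu)$.*

Clause (c) is the standard locality of Jensen's construction. The set $C_\nu$ is defined from the first level of the hierarchy over which $\nu$ is singularized, with arbitrary choices made $<_L$-minimal.

For each limit ordinal $\gamma>\omega_1$ we derive a square sequence $\bar C^\gamma$ over $\gamma$. Let $\nu\in(\gamma,\gamma^+)$ be a limit ordinal, and let $e_\nu:\tau\to C_\nu$ be the increasing enumeration. Define by recursion
$$C^\gamma_\nu=\begin{cases}C_\nu\setminus(\gamma+1)&\text{if }\tau\le\gamma,\\ e_\nu[C^\gamma_\tau]&\text{if }\tau>\gamma.\end{cases}$$
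By induction, $C^\gamma_\nu\subseteq(\gamma,\nu)$ is a club of $\nu$ of order type at most $\gamma$. Coherence is immediate in the first case. In the second case, a limit point $\beta<\nu$ of $C^\gamma_\nu$ is $e_\nu(\tau')$ for a limit point $\tau'>\gamma$ of $C^\gamma_\tau$. Then $e_\beta=e_\nu\restriction\tau'$, so $C^\gamma_\beta=e_\nu[C^\gamma_{\tau'}]=C^\gamma_\nu\cap\beta$.

Let $\rho^\gamma$ be the walk function of $\bar C^\gamma$.

Fix a regular $\kappa>\aleph_1$. Suppose that $N\prec L_{\kappa^+}$ and $N\cap\kappa=\gamma<\kappa$. By condensation, the transitive collapse $\sigma$ maps $N$ onto some $L_\eta$. Here $\sigma(\kappa)=\gamma>\omega_1$, and $\gamma$ is the largest cardinal of $L_\eta$. By Fact 3.1(c), the same definition gives $\bar C^\kappa$ in $L_{\kappa^+}$ and an initial segment of $\bar C^\gamma$ in $L_\eta$. Hence
$$\sigma(C^\kappa_\nu)=C^\gamma_{\sigma(\nu)}\qquad\text{for }\nu\in N\cap(\kappa,\kappa^+).\tag{1}$$

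For $\alpha\in[\kappa,\kappa^+)$ and $\gamma<\kappa$, let $N(\alpha,\gamma)$ be the Skolem hull of $\gamma\cup\{\alpha\}$ in $L_{\kappa^+}$. The set
$$E_\alpha=\{\gamma<\kappa:N(\alpha,\gamma)\cap\kappa=\gamma\}$$
is a club of $\kappa$.

**Claim 3.2.** Coherence of the hulls.
*Suppose that $N\prec L_{\kappa^+}$, $N\cap\kappa=\gamma<\kappa$, and $\alpha\in N\cap[\kappa,\kappa^+)$. Then $\gamma\in E_\alpha$ and $N\cap(\alpha+1)\subseteq N(\alpha,\gamma)\subseteq N$. Moreover, the collapse of $N$ extends the collapse of $N(\alpha,\gamma)$.*

*Proof.* Since $\gamma\cup\{\alpha\}\subseteq N$, we have $N(\alpha,\gamma)\subseteq N$, and so $\gamma\in E_\alpha$. A nonempty $x\in N(\alpha,\gamma)$ is the range of a function $e\in N(\alpha,\gamma)$ with domain $\kappa$. Therefore $x\cap N=e[\gamma]\subseteq N(\alpha,\gamma)$. It follows that the two collapses agree on $N(\alpha,\gamma)$. Taking $x=\alpha$ gives the remaining inclusion. $\square_{3.2}$

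We now attach a code and a bound to each row.

**Definition 3.3.** Codes, bounds and fresh ordinals.
Suppose $\gamma\in E_\alpha$, and let $\sigma:N(\alpha,\gamma)\to L_{\eta(\alpha,\gamma)}$ be the collapse.

- $(\aleph)$ The *code* of $\alpha$ is $o(\alpha,\gamma)=\sigma(\alpha)$.
- $(\beth)$ Put $U(\alpha,\gamma)=\{X\cap\gamma:X\in N(\alpha,\gamma),\ X\subseteq\kappa,\ \gamma\in X\}$. Let $f(\alpha,\gamma)$ be the least $\zeta>\eta(\alpha,\gamma)$ such that $U(\alpha,\gamma)\in L_\zeta$.
- $(\gimel)$ By recursion on $\alpha$, call $\alpha$ *$\gamma$-fresh* if $f(\beta,\gamma)\le o(\alpha,\gamma)$ for every $\gamma$-fresh $\beta\in N(\alpha,\gamma)\cap[\kappa,\alpha)$.

Since $U(\alpha,\gamma)$ is a constructible subset of $L_{\eta(\alpha,\gamma)}$, we have
$$\gamma\le o(\alpha,\gamma)<\eta(\alpha,\gamma)<f(\alpha,\gamma)<\gamma^+.$$
Informally, the bound of a fresh ordinal stays in use until the codes reach it.

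**Claim 3.4.** Every code has a bound.
*If $\gamma\in E_\alpha$, then $N(\alpha,\gamma)\cap[\kappa,\alpha]$ has a largest $\gamma$-fresh element $a(\alpha,\gamma)$, and $o(\alpha,\gamma)<f(a(\alpha,\gamma),\gamma)$.*

*Proof.* This is clear if $\alpha$ is $\gamma$-fresh. Otherwise some $\gamma$-fresh $\beta\in N(\alpha,\gamma)\cap[\kappa,\alpha)$ satisfies $f(\beta,\gamma)>o(\alpha,\gamma)$. Suppose that $\beta'\in N(\alpha,\gamma)\cap(\beta,\alpha)$ is also $\gamma$-fresh. By Claim 3.2 we have $\beta\in N(\beta',\gamma)$, so $f(\beta,\gamma)\le o(\beta',\gamma)<o(\alpha,\gamma)$. This is a contradiction. $\square_{3.4}$

The next claim says that the bound changes rarely.

**Claim 3.5.** There are few fresh ordinals.
*If $N\prec L_{\kappa^+}$ and $N\cap\kappa=\gamma<\kappa$, then the set of $\gamma$-fresh ordinals in $N$ has order type at most $\omega+1$.*

*Proof.* Suppose that $\langle\beta_i:i\le\omega+1\rangle$ is an increasing sequence of $\gamma$-fresh ordinals in $N$. Let $\pi:L_\eta\to N$ be the inverse of the collapse, and put
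$$U=\{X\in L_\eta:X\subseteq\gamma\text{ and }\gamma\in\pi(X)\}.$$
This is an ultrafilter on $\mathcal P(\gamma)\cap L_\eta$. Its members are unbounded in $\gamma$, and it is closed under diagonal intersections of $\gamma$-sequences which belong to $L_\eta$.

Put $M_i=L_{\eta(\beta_i,\gamma)}$ and $U_i=U\cap M_i$. By Claim 3.2, the $M_i$ form an increasing chain of elementary submodels of $L_\eta$, and $U_i=U(\beta_i,\gamma)$. Freshness gives $f(\beta_i,\gamma)\le o(\beta_{i+1},\gamma)<\eta(\beta_{i+1},\gamma)$. Hence
$$U_i\in M_{i+1}\qquad\text{for }i\le\omega.\tag{2}$$

We show by induction on $n\ge1$ that every $g:[\gamma]^n\to2$ in $M_0$ has a homogeneous set in $U_{n-1}$. For $n=1$ this holds because $U$ is an ultrafilter.

Let $g:[\gamma]^{n+1}\to2$ belong to $M_0$. By the induction hypothesis, for every $\varepsilon<\gamma$ there are $X_\varepsilon\in U_{n-1}$ and $k_\varepsilon<2$ such that
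$$g(\{\varepsilon\}\cup s)=k_\varepsilon\quad\text{for all }s\in[X_\varepsilon\setminus(\varepsilon+1)]^n.$$
By (2), we can choose the sequence $\langle(X_\varepsilon,k_\varepsilon):\varepsilon<\gamma\rangle$ inside $M_n$. For one value of $k$, the set $\{\varepsilon:k_\varepsilon=k\}$ belongs to $U$. Its intersection with the diagonal intersection of the $X_\varepsilon$ is in $U_n$ and is homogeneous for $g$. This completes the induction.

Since $L_\gamma\in M_0$, for each formula $\psi(x_1,\dots,x_n)$ there is a set $X_\psi\in U_\omega$ whose increasing $n$-tuples all give $\psi$ the same truth value in $L_\gamma$. By (2), $U_\omega$ has an enumeration of length $\gamma$ in $M_{\omega+1}$. Let $Y\in U$ be its diagonal intersection. Then $Y$ is unbounded in $\gamma$, and $Y\setminus X_\psi$ is bounded in $\gamma$ for every $\psi$.

Apply $\pi$. The set $\pi(Y)$ is unbounded in $\kappa$, and $\pi(Y)\setminus\gamma\subseteq\pi(X_\psi)$ for every $\psi$. Since $\pi(L_\gamma)=L_\kappa$, the set $\pi(Y)\setminus\gamma$ is an uncountable set of indiscernibles for $L_\kappa$. Such a set yields $0^\sharp$ (see [9, Chapter 18]). This is impossible, as we are working in $L$. $\square_{3.5}$

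We can now define the coloring $c:[\kappa,\kappa^+)\times\kappa\to\omega$. If $E_\alpha\cap(\xi+1)$ is empty, put $c(\alpha,\xi)=0$. Otherwise let $\gamma=\max(E_\alpha\cap(\xi+1))$ and put
$$c(\alpha,\xi)=\rho^\gamma\big(o(\alpha,\gamma),\,f(a(\alpha,\gamma),\gamma)\big).$$
This is well defined by Claim 3.4.

**Claim 3.6.** The columns of $c$.
*Suppose that $\kappa<\delta<\kappa^+$, $\mu\in E_\delta$, ${\rm cf}(\mu)>\omega$ and $\mu\le\xi<\kappa$. Put $D=N(\delta,\mu)\cap[\kappa,\delta)$. Then for every $n<\omega$,*
$${\rm otp}\{\alpha\in D:c(\alpha,\xi)=n\}<\mu^{n+1}.$$

*Proof.* By Claim 3.2, $\mu\in E_\alpha$ for every $\alpha\in D$. Thus $\gamma_\alpha=\max(E_\alpha\cap(\xi+1))$ is defined and is at least $\mu$.

If $\alpha<\alpha'$ are in $D$, the same claim gives
$$\alpha\in N(\alpha',\mu)\subseteq N(\alpha',\gamma_{\alpha'}).$$
Another application of it gives $\gamma_{\alpha'}\in E_\alpha$, so $\gamma_{\alpha'}\le\gamma_\alpha$. Therefore $D$ is the union of finitely many intervals of $D$ on which $\gamma_\alpha$ is constant.

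Fix one of these intervals $J$, and let $\gamma$ be the constant value. The models $N(\alpha,\gamma)$ for $\alpha\in J$ form an increasing chain. Their union $N$ satisfies $N\prec L_{\kappa^+}$ and $N\cap\kappa=\gamma$. Let $\sigma$ be its collapse. By Claim 3.2, $\sigma(\alpha)=o(\alpha,\gamma)$ for $\alpha\in J$.

We claim that $X=\sigma[J]$ is $\mu$-thin with respect to $\bar C^\gamma$. Suppose that ${\rm cf}(\beta)=\omega$, $\sup(X\cap\beta)=\beta$ and $X\not\subseteq\beta$. Put
$$J'=\{\alpha\in J:\sigma(\alpha)<\beta\},\qquad\nu=\sup J'.$$
Then ${\rm cf}(\nu)=\omega$ and some element of $J$ is at least $\nu$. Apply Claim 2.5 with $P=N(\delta,\mu)$, recalling that $\bar C^\kappa$ is definable in $L_{\kappa^+}=H(\kappa^+)$. Part (a) gives $\nu\in D$, and so $\nu\in J$ because $J$ is an interval of $D$. Since $J'$ is cofinal in $\nu$, we have $\sigma(\nu)=\beta$. By (1), every $\alpha\in J'$ satisfies
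$$\min(C^\gamma_\beta\setminus\sigma(\alpha))=\sigma\big(\min(C^\kappa_\nu\setminus\alpha)\big).$$
By Claim 2.5(b), the set of these ordinals has order type at most $\mu$. So $X$ is $\mu$-thin.

For $\alpha\in J$, Claim 3.2 shows that $a(\alpha,\gamma)$ is the largest $\gamma$-fresh ordinal in $N\cap(\alpha+1)$. It is therefore nondecreasing in $\alpha$. By Claim 3.5, $J$ divides into a sequence of at most $\omega+1$ consecutive intervals on which $a(\alpha,\gamma)$ is constant. On each such interval there is a single $\zeta<\gamma^+$ with
$$c(\alpha,\xi)=\rho^\gamma(\sigma(\alpha),\zeta).$$
By Claim 2.4, the elements of color $n$ in that interval have order type at most $\mu^n\cdot2$.

Altogether, $D$ has been divided into a sequence of fewer than $\omega^2$ consecutive intervals of this kind. The order type in question is thus at most $\mu^n\cdot2\cdot\omega^2$, which is less than $\mu^{n+1}$. $\square_{3.6}$

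We return to $V$.

**Theorem 3.7.** The main theorem.
*Suppose that $\kappa>\aleph_1$ is regular and $(\kappa^+)^L=\kappa^+$. Then $\kappa$ carries a paradoxical coloring. Consequently $(\dagger)$ holds, and in particular*
$$\binom{\kappa^+}{\kappa}\nrightarrow\binom{\kappa^\omega}{\kappa}^{1,1}_\omega.$$

*Proof.* The cardinal $\kappa$ is regular and above $\aleph_1$ in $L$ as well. Let $c$ be the coloring defined above in $L$. By assumption its domain is $[\kappa,\kappa^+)\times\kappa$.

Given $\delta\in(\kappa,\kappa^+)$, put $D_\mu=N(\delta,\mu)\cap[\kappa,\delta)$. These sets increase with $\mu$, and their union is $[\kappa,\delta)$. The set of $\mu\in E_\delta$ of cofinality $\omega_1$ is stationary in $V$, and each such $\mu$ has uncountable cofinality in $L$. So Claim 3.6 applies to it, and its conclusion is absolute between $L$ and $V$. By Claim 2.2, applied in $V$, the coloring $c$ is paradoxical. $\square_{3.7}$

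This settles Problem 1.2 and gives the converse of Jones's theorem.

**Corollary 3.8.** The polarized relations at a weakly compact cardinal.
*Assume that $0^\sharp$ does not exist, and let $\kappa$ be weakly compact. Then:*

- *(a) $(\dagger)$ holds, so $\binom{\kappa^+}{\kappa}\nrightarrow\binom{\kappa^\omega}{\kappa}^{1,1}_\omega$.*
- *(b) Let $0<\theta<\kappa$, and let $0<\tau_i<\kappa^+$ for $i<\theta$. The relation $\binom{\kappa^+}{\kappa}\rightarrow\left(\binom{\tau_i}{\kappa}\right)^{1,1}_{i<\theta}$ holds if and only if $\{i:\tau_i>\kappa^n\}$ is finite for some $n<\omega$.*

*Proof.* We recall Kunen's argument that $(\kappa^+)^L=\kappa^+$. Otherwise $|\mathcal P(\kappa)\cap L|=\kappa$. By weak compactness there is then a nonprincipal $\kappa$-complete filter on $\kappa$ which decides every constructible subset of $\kappa$. The corresponding ultrapower of $L$, formed with constructible functions, is well founded. It gives a nontrivial elementary embedding of $L$ into itself, so $0^\sharp$ exists [9, Chapter 18]. Part (a) now follows from Theorem 3.7.

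In (b), the sufficiency is Theorem 1.1. If the condition fails, choose distinct $i_n<\theta$ with $\tau_{i_n}\ge\kappa^{n+1}$. Renaming the color $n$ as $i_n$ in a witness to $(\dagger)$ gives a counterexample. $\square_{3.8}$

**Remark 3.9.** The positive relation does not characterize measurability. If $\kappa$ is measurable, then a normal ultrapower contains every bounded subset of $\kappa^+$. So Hajnal's relation holds in the ultrapower and reflects to weakly compact cardinals below $\kappa$. The consistency strength of the positive relation at a weakly compact cardinal is therefore at least that of $0^\sharp$, and less than that of a measurable cardinal.

**Question 3.10.** What is the exact consistency strength of $\binom{\kappa^+}{\kappa}\rightarrow\binom{\kappa^\omega}{\kappa}^{1,1}_\omega$ for a weakly compact $\kappa$?

## 4. Forcing a paradoxical coloring

The claims of Section 2 also give a forcing construction, which does not use Fact 3.1(c). Fix a regular $\kappa>\aleph_1$ and a square sequence $\bar C$ over $\kappa$, with walk function $\rho$.

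**Definition 4.1.** The forcing notion $\mathbb Q$.

- $(\aleph)$ A condition is a function $p:u_p\times\xi_p\to\omega$, together with $u_p$ and $\xi_p$. Here $u_p\subseteq[\kappa,\kappa^+)$, $|u_p|<\kappa$ and $\xi_p<\kappa$.
- $(\beth)$ We let $p\le q$ if $u_p\subseteq u_q$, $\xi_p\le\xi_q$, $p\subseteq q$, and the following holds. For every $\xi\in[\xi_p,\xi_q)$ there is $\zeta\in[\kappa,\kappa^+)$ such that $u_p\subseteq\zeta$ and $q(\alpha,\xi)=\rho(\alpha,\zeta)$ for all $\alpha\in u_p$.

**Theorem 4.2.** A generic paradoxical coloring.
*If $\kappa^{<\kappa}=\kappa$, then $\mathbb Q$ is $<\kappa$-closed and $\kappa^+$-cc, and it adds a paradoxical coloring.*

*Proof.* The relation $\le$ is transitive, and the union of an increasing chain of length less than $\kappa$ is an upper bound of the chain. Among $\kappa^+$ conditions, the $\Delta$-system lemma gives $p,q$ with $\xi_p=\xi_q$ which agree on their common domain. Their union extends both, since it has no new columns. Hence cofinalities are preserved, and $\bar C$ remains a square sequence.

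A condition can be extended by any set of fewer than $\kappa$ new rows, filled with zeros. It can also be extended to any height below $\kappa$, by filling the new columns with $\rho(\cdot,\zeta)$ for a large $\zeta$. Thus a generic $G$ gives a total coloring $c=\bigcup G$. Moreover, every set of fewer than $\kappa$ rows in $V[G]$ is contained in $u_p$ for some $p\in G$.

Work in $V[G]$ and fix $\delta\in(\kappa,\kappa^+)$. Choose an increasing continuous chain $\langle P_\mu:\mu<\kappa\rangle$ of elementary submodels of $(H(\kappa^+),\in,\bar C)$, each of size less than $\kappa$, with $\mu\cup\{\delta\}\subseteq P_\mu$. Put $D_\mu=P_\mu\cap[\kappa,\delta)$.

For stationarily many $\mu$ we have $P_\mu\cap\kappa=\mu$ and ${\rm cf}(\mu)=\omega_1$. For such a $\mu$, the set $D_\mu$ is $\mu$-thin by Claim 2.5. Choose $p\in G$ with $D_\mu\subseteq u_p$. For every $\xi\ge\xi_p$, the column $c(\cdot,\xi)$ agrees on $D_\mu$ with $\rho(\cdot,\zeta)$ for some $\zeta$. By Claim 2.4, its $n$th color class in $D_\mu$ has order type at most $\mu^n\cdot2<\mu^{n+1}$. Claim 2.2 shows that $c$ is paradoxical. $\square_{4.2}$

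To preserve weak compactness we use strongly unfoldable cardinals, which are weakly compact and compatible with $V=L$. Johnstone [11] proved that, after a preparatory forcing of size $\kappa$, the strong unfoldability of $\kappa$ is preserved by every $<\kappa$-closed $\kappa^+$-cc forcing notion.

**Corollary 4.3.** The negative relation by forcing.
*If $\kappa$ is strongly unfoldable and $\square_\kappa$ holds, then in some forcing extension $\kappa$ is strongly unfoldable and $(\dagger)$ holds.*

*Proof.* Johnstone's preparation preserves $\kappa$ and $\kappa^+$, and hence $\square_\kappa$. Force with $\mathbb Q$ after it, and apply Theorem 4.2. $\square_{4.3}$

Neither construction is known to apply to a Ramsey cardinal, so we ask:

**Question 4.4.** Is $(\dagger)$ consistent with $\kappa$ being Ramsey?
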